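\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Skew--symmetric matrices with prescribed kernel bundle]{Skew--symmetric matrices of constant rank with prescribed kernel bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Skew--symmetric matrices, constant rank, Grassmannian, elementary modification}
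\subjclass[2020]{14J60, 15A30, 14M15}

\begin{abstract}
Fania and Mezzetti proved that a rank two bundle which gives a triple Veronese embedding of $\PP^2$ in $\GG(1,7)$ is dual to the kernel bundle of a space of skew--symmetric matrices of order $8$ and constant rank $6$. We give a short proof which needs no classification of these bundles. A single formula produces a matrix for every globally generated bundle $E$ on $\PP^2$ with $H^1(E(-1))=0$, whatever its rank and Chern classes, and these two conditions are also necessary. We include a direct proof of the description of the orbits of pencils.
\end{abstract}

\maketitle

\section*{Introduction}

A vector space $M$ of skew--symmetric matrices of constant rank $2r$ can be read as one matrix of linear forms on $\PP(M)$. The kernels of its values form a vector bundle $\cK$, whose dual is globally generated and has first Chern class $r$. One would like to know which bundles are obtained in this way.

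Matrices of order $6$ and rank $4$ were classified by Manivel and Mezzetti \cite{MM}. Fania and Mezzetti \cite{FM} then described the orbits of pencils of any order, and proved an existence theorem in rank $6$: if a rank two bundle $E$ defines a triple Veronese embedding of $\PP^2$ in $\GG(1,7)$, then $E\simeq\cK^*$ for some space of $8\times8$ skew--symmetric matrices of constant rank $6$. Their proof, the only one known to us, starts from Huh's classification of these embeddings \cite{Huh}, which in turn relies on classifications of uniform bundles and of congruences of lines. One family is removed from Huh's list, and the other non split bundles are written as quotients of direct sums. A matrix is found for each summand, and the sum of these matrices is projected to order $8$.

Boralevi and Mezzetti \cite{BM} applied the same method for arbitrary $c_1$, to rank two quotients of sums of line bundles and copies of $T_{\PP^2}(-1)$. They also observed that $H^1(E(-1))=0$ is a necessary condition for $E\simeq\cK^*$.

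Our proof of the existence theorem (Theorem \ref{main}) rests on the fact that, for a globally generated bundle on $\PP^2$, this condition is sufficient (Theorem \ref{criterion}). The matrix is
\[
\begin{pmatrix} zD & B\\ -B^t & 0\end{pmatrix},
\]
where $B$ presents a subsheaf of $E$ which differs from $E$ at finitely many points, $z$ is a linear form, and $D$ is an explicit constant matrix which makes up for the rank lost by $B$ at those points. The two blocks are constructed in \S\ref{blocks}. For a triple Veronese embedding the vanishing of $H^1(E(-1))$ is then checked on a plane cubic (Proposition \ref{vanishing}). The argument uses no list of bundles, no stability and no projection, and it quotes only the general results collected in Facts \ref{facts}.

Some of the ideas have antecedents. On $\PP^3$, Boralevi, Faenzi and Mezzetti \cite{BFM} use derived categories to reduce the existence of a matrix to that of a suitable class in $\mathrm{Ext}^2(E,E^*(-1))$. Our formula was suggested by taking, on $\PP^2$, a sum of classes supported at points. Linear presentations are obtained in \cite{BFL} by passing to the kernel of a map onto an Artinian module; we use a sheaf of finite length instead. For line bundles, block matrices of the above shape are familiar from the theory of Gorenstein ideals of height three, see \cite[Ch.~5]{IK}.

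So as to cover both results of \cite{FM}, we treat pencils in \S\ref{pencils}, without compression spaces, $1$-generic matrices or the comparison of strict equivalence with congruence. That classification is also a case of Kronecker's normal form, for which see \cite[Ch.~XII]{G} and the elementary account \cite{Ko}. It is not used in the rest of the paper.

\section{Notation and preliminary results}

The ground field $\kk$ is algebraically closed of characteristic zero. We write $\cO$ for the structure sheaf of the projective space at hand, and $\cF|_p=\cF_p/\mathfrak m_p\cF_p$ for the fibre of a coherent sheaf $\cF$ at $p$. Once a basis of a vector space $V$ is fixed, tensors in $\wedge^2V$ are identified with skew--symmetric matrices, and their rank is the rank of the matrix.

Let $A$ be a skew--symmetric matrix of linear forms on $\PP^{d-1}$, of order $N+1$ and of rank $2r>0$ at every point. Its values form a $d$-dimensional vector space $M$ of constant rank $2r$, and every such space arises in this way. The \emph{kernel bundle} $\cK$ of $M$ is the kernel of $A\colon\cO^{N+1}\to\cO(1)^{N+1}$. By the \emph{cokernel} of $A$ we mean the cokernel $E$ of $A\colon\cO(-1)^{N+1}\to\cO^{N+1}$, a bundle of rank $N+1-2r$. Dualizing and using $A^t=-A$ we get $\cK\simeq E^*$. Thus there is an exact sequence
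\begin{equation}\label{four}
0\to E^*(-1)\to\cO(-1)^{N+1}\xrightarrow{\ A\ }\cO^{N+1}\to E\to0,
\end{equation}
and a comparison of degrees gives $c_1(E)=r$.

\begin{definition}
A rank two bundle $E$ on $\PP^2$ \emph{defines a triple Veronese embedding} in $\GG(1,N)$ if $c_1(E)=3$ and the morphism $\PP^2\to\GG(1,N)$ given by some epimorphism $\cO^{N+1}\to E$ is a closed embedding.
\end{definition}

\begin{facts}\label{facts}
The following standard results will be used.
\begin{itemize}
\item[(a)] (\cite[Lecture 14]{Mu}) Let $\cF$ be a coherent sheaf on $\PP^2$ with $H^1(\cF(-1))=H^2(\cF(-2))=0$. Then $\cF$ is globally generated, and $H^0(\cF)\otimes H^0(\cO(t))\to H^0(\cF(t))$ is onto for $t\ge0$.
\item[(b)] (Grothendieck, Horrocks; \cite[Ch.~I, \S2]{OSS}) A bundle on $\PP^1$ is a sum of line bundles. So is a bundle $\cR$ on $\PP^2$ with $H^1(\cR(t))=0$ for all $t$.
\item[(c)] (\cite[\S1]{Ha}) On a smooth surface the kernel of a map of vector bundles is locally free, and an isomorphism between two vector bundles which is defined outside a finite set extends to an isomorphism on the surface.
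\item[(d)] (Bertini) Two general sections of a globally generated rank two bundle $E$ on $\PP^2$ with $c_1(E)>0$ give an exact sequence $0\to\cO^2\to E\to L\to0$, where $L$ is a line bundle on a smooth curve of degree $c_1(E)$. This follows from generic smoothness: among $2\times2$ matrices the determinant defines a hypersurface which is smooth away from the origin, and the origin has codimension $4$.
\item[(e)] (\cite[Corollary 6.3]{Fu}) The self-intersection number of a smooth surface in a smooth projective fourfold is the degree of $c_2$ of its normal bundle.
\end{itemize}
\end{facts}

\begin{lem}\label{rank}
Let $W$ be a vector space, let $D$ be the matrix of $\delta\in\wedge^2W$, and let $B$ be the matrix of a linear map $\kk^r\to W$ with image $I$. If $\bar\delta$ is the image of $\delta$ in $\wedge^2(W/I)$, then
\[
\rk\begin{pmatrix}D&B\\-B^t&0\end{pmatrix}=2\dim I+\rk\bar\delta .
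\]
\end{lem}

\begin{proof}
Put $\rho=\dim I$. In a suitable basis $u_1,\dots,u_r$ of the second summand of $W\oplus\kk^r$, the matrix is the tensor $\delta+\sum_{j\le\rho}\beta_j\wedge u_j$, where $\beta_1,\dots,\beta_\rho$ is a basis of $I$. Write $W=I\oplus W'$ and $\delta=\delta'+\sum_{j\le\rho}\beta_j\wedge w_j$, with $\delta'\in\wedge^2W'$ and $w_j\in W$. The tensor becomes $\delta'+\sum_{j\le\rho}\beta_j\wedge(u_j+w_j)$. The $2\rho$ vectors $\beta_j$, $u_j+w_j$ are independent modulo $W'$, and $\rk\delta'=\rk\bar\delta$.
\end{proof}

\section{Spaces of matrices of dimension two}\label{pencils}

Let $a,b$ be coordinates on $\PP^1$. For $n\ge0$ consider, on a space with basis $u_1,\dots,u_n,w_0,\dots,w_n$, the block
\begin{equation}\label{block}
\sum_{i=1}^n u_i\wedge(aw_{i-1}+bw_i)=\sum_{i=0}^n(au_{i+1}+bu_i)\wedge w_i,
\qquad u_0=u_{n+1}=0 .
\end{equation}
Given $r_1\ge\dots\ge r_h\ge0$ with sum $r$, let $T=T(r_1,\dots,r_h)$ be the direct sum of the blocks with $n=r_1,\dots,r_h$. Let $W$ be the span of all the vectors $w_i$, and $B$ the $(r+h)\times r$ matrix whose columns are the $aw_{i-1}+bw_i$. It has rank $r$ at every point. Sending $w_i$ to $(-1)^ia^ib^{n-i}$ in each block, we obtain an exact sequence
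\begin{equation}\label{line}
0\to\cO(-1)^r\xrightarrow{\ B\ }W\otimes\cO\to\textstyle\bigoplus_k\cO(r_k)\to0 .
\end{equation}
Hence $T=\left(\begin{smallmatrix}0&B^t\\-B&0\end{smallmatrix}\right)$ has constant rank $2r$ and cokernel $\bigoplus_k\cO(r_k)$. The common kernel of its values is $H^0(\bigoplus_k\cO(-r_k))$. So the pencil is nondegenerate, in the sense that this common kernel is zero, exactly when $r_h>0$.

\begin{thm}[{\cite[Theorems 2.8, 2.12 and Corollary 2.13]{FM}}]
A pencil of skew--symmetric matrices of order $N+1$ and constant rank $2r$ lies in the $SL(N+1)$-orbit of exactly one of the pencils $T(r_1,\dots,r_h)$, where $h=N+1-2r$ and $r_1+\dots+r_h=r$.
\end{thm}

\begin{proof}
Let $A$ be the matrix of the pencil and put $V=\kk^{N+1}$. The cokernel is $E\simeq\bigoplus_{k=1}^h\cO(r_k)$ with $r_k\ge0$ and $\sum r_k=r$. These integers depend only on the orbit, which proves uniqueness. Scalar matrices fix every pencil, so it is enough to reduce $A$ to $T$ by an element of $GL(V)$.

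The image of $A$ in \eqref{four} is a quotient of $\cO(-1)^{N+1}$, so its $H^1$ vanishes and $V\to H^0(E)$ is onto. Write $V=U\oplus W$, where $U$ is the kernel of this map, of dimension $r$, and $W\simeq H^0(E)$ has the basis used in \eqref{line}. The $W$-components of the columns of $A$ are linear relations among the $w_i$ in $E$. By \eqref{line},
\[
A=\begin{pmatrix}D&-(BP)^t\\ BP&BX\end{pmatrix}
\]
with $P$ and $X$ constant. Since $BX=-X^tB^t$ and $B(p)$ is injective, $X$ vanishes on $\ker B(p)^t=(E|_p)^*$ for every $p$. These subspaces span $W^*$, because no nonzero section of $E$ vanishes everywhere. Thus $X=0$. Now $2r=\rk A\le r+\rk P$, so $P$ is invertible. After a change of basis of $U$ we have $A=T+\delta$, with $\delta\in\wedge^2U\otimes\langle a,b\rangle$.

By \eqref{block}, the substitution $w_i\mapsto w_i+u$ with $u\in U$ adds $(au_{i+1}+bu_i)\wedge u$ to $\delta$. Let $u_i$ and $u'_j$ be basis vectors of $U$ from two blocks, possibly the same. Modulo the span of the tensors just described,
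\[
b\,u_i\wedge u'_j\equiv-a\,u_{i+1}\wedge u'_j\equiv b\,u_{i+1}\wedge u'_{j-1}\equiv\dots\equiv0,
\]
since one of the indices eventually leaves its block. Then also $a\,u_i\wedge u'_j\equiv-b\,u_{i-1}\wedge u'_j\equiv0$. So the substitutions remove $\delta$.
\end{proof}

\section{The two building blocks}\label{blocks}

Throughout this section $E$ is a globally generated bundle on $\PP^2$, of rank $e$, with $c_1(E)=r$ and $H^1(E(-1))=0$. Put $m=h^0(E(-1))$, which may be zero. We identify the subspaces of $E|_p$ with those of $E(-1)|_p$.

We choose distinct points $p_1,\dots,p_m$ and hyperplanes $H_i\subset E|_{p_i}$, one at a time. As long as some nonzero $s\in H^0(E(-1))$ satisfies all the conditions $s(p_i)\in H_i$ imposed so far, we take a new point where $s$ does not vanish, and a hyperplane which does not contain its value. Each step lowers the dimension of the space of solutions by one. So we obtain $m$ independent linear conditions, and a dual basis $s_1,\dots,s_m$ of $H^0(E(-1))$ satisfies
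\begin{equation}\label{dual}
s_i(p_j)\in H_j\quad\text{if and only if}\quad i\ne j .
\end{equation}
Let $\cF\subset E$ be the sheaf of sections whose value at each $p_i$ lies in $H_i$, so that
\begin{equation}\label{modif}
0\to\cF\to E\to\textstyle\bigoplus_{i=1}^m\cO_{p_i}\to0
\end{equation}
is exact, and put $W=H^0(\cF)$. The first block is a presentation matrix of $\cF$.

\begin{lem}\label{steiner}
We have $\dim W=r+e$, and there is an exact sequence
\[
0\to\cO(-1)^r\xrightarrow{\ B\ }W\otimes\cO\to\cF\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{dual}, the map $H^0(E(-1))\to\kk^m$ induced by \eqref{modif} is bijective. Hence $H^0(\cF(-1))=H^1(\cF(-1))=0$. Also $H^2(\cF(-2))=H^2(E(-2))=0$, since $E(-2)$ is a quotient of a sum of copies of $\cO(-2)$. By Facts \ref{facts}(a), the map $W\otimes\cO\to\cF$ is onto. Its kernel $\cR$ is also the kernel of $W\otimes\cO\to E$, so it is locally free.

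The group $H^1(\cR(t))$ is the cokernel of $W\otimes H^0(\cO(t))\to H^0(\cF(t))$. It vanishes for $t\ge0$ by Facts \ref{facts}(a), and for $t<0$ because $H^0(\cF(t))=0$. Therefore $\cR\simeq\bigoplus\cO(-d_j)$. From $H^0(\cR)=0$ we get $d_j\ge1$, and from $H^2(\cR(-1))\simeq H^1(\cF(-1))=0$ we get $d_j\le1$. The number of summands is then $c_1(\cF)=r$.
\end{proof}

For the second block, let $x_i,y_i$ be linear forms generating the ideal of $p_i$. The sections $x_is_i$ and $y_is_i$ of $E$ vanish at $p_i$, so by \eqref{dual} they belong to $W$. Let $D$ be the constant skew--symmetric matrix of the tensor
\begin{equation}\label{delta}
\delta=\sum_{i=1}^m(x_is_i)\wedge(y_is_i)\ \in\ \wedge^2W .
\end{equation}

\begin{lem}\label{fibres}
Let $\delta_p$ be the image of $\delta$ in $\wedge^2(\cF|_p)$.
\begin{itemize}
\item[(i)] If $p\notin\{p_1,\dots,p_m\}$, then $\dim\cF|_p=e$ and $\delta_p=0$.
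\item[(ii)] If $p\in\{p_1,\dots,p_m\}$, then $\dim\cF|_p=e+1$ and $\rk\delta_p=2$.
\end{itemize}
\end{lem}

\begin{proof}
Trivialize $\cO(1)$ near $p$. If $p\ne p_i$, then $s_i$ lies in the stalk $\cF_p$, by \eqref{dual}. The values of $x_is_i$ and $y_is_i$ in $\cF|_p$ are then multiples of the value of $s_i$, and the $i$-th term of \eqref{delta} does not contribute to $\delta_p$. As $\cF=E$ away from the chosen points, this proves (i).

If $p=p_i$, only the $i$-th term is left. Complete $s_i$ to a local basis $s_i,t_2,\dots,t_e$ of $E$ such that the values of the $t_j$ span $H_i$. Then
\[
\cF_p=\mathfrak m_p\,s_i\oplus\cO_p\,t_2\oplus\dots\oplus\cO_p\,t_e .
\]
So the classes of $x_is_i,\ y_is_i,\ t_2,\dots,t_e$ form a basis of $\cF|_p$, which gives (ii).
\end{proof}

\section{Spaces of matrices of dimension three}

Putting the two blocks together, we can say exactly which bundles on $\PP^2$ come from a space of skew--symmetric matrices.

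\begin{thm}\label{criterion}
Let $E$ be a vector bundle of rank $e$ on $\PP^2$ with $c_1(E)=r>0$. The following are equivalent:
\begin{itemize}
\item[(1)] $E$ is globally generated and $H^1(E(-1))=0$;
\item[(2)] $E^*$ is the kernel bundle of a three-dimensional vector space of skew--symmetric matrices of order $2r+e$ and constant rank $2r$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (1). With the notation of \S\ref{blocks}, take a linear form $z$ which vanishes at none of the points $p_i$, and put
\begin{equation}\label{matrix}
A=\begin{pmatrix}zD&B\\-B^t&0\end{pmatrix}.
\end{equation}
This is a skew--symmetric matrix of linear forms of order $2r+e$. The cokernel of $B(p)$ is $\cF|_p$. By Lemmas \ref{rank} and \ref{fibres}, the rank of $A$ is $2(r-1)+2$ at the points $p_i$, and $2r+0$ elsewhere. So $A$ has constant rank $2r$, and its cokernel $E'$ is a bundle of rank $e$.

The inclusion of $W\otimes\cO$ as the first summand of the target of $A$ carries $\im B$ into $\im A$, so it induces a map $\cF\to E'$. Away from the $p_i$ this map is onto, because $B^t$ is onto there. On this open set $\cF=E$, and a surjection between bundles of equal rank is an isomorphism. By Facts \ref{facts}(c) we have $E\simeq E'$, and so $\cK\simeq E^*$.

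The converse is the observation of \cite[Lemma 3.1]{BM}. By \eqref{four}, $E$ is globally generated, and $H^1(E(-1))\simeq H^2((\im A)(-1))$ is a quotient of $H^2(\cO(-2))^{N+1}=0$.
\end{proof}

\subsection{Triple Veronese embeddings}
It remains to check (1) for the bundles considered in \cite{FM}. The next lemma is known (see \cite{Ta}, \cite{AS}); we prove it by the usual double point computation.

\begin{lem}\label{klein}
There is no triple Veronese embedding of $\PP^2$ in $\GG(1,3)$.
\end{lem}

\begin{proof}
Let $X$ be the image of such an embedding and $h$ the class of a line of $\PP^2$. Since $\GG(1,3)$ is a quadric in $\PP^5$, the normal bundle of $X$ in it has total Chern class
\[
\frac{(1+3h)^6}{(1+6h)(1+h)^3}=\frac{1+18h+135h^2}{1+9h+21h^2}=1+9h+33h^2 .
\]
Thus $X\cdot X=33$. But the classes of the two families of planes form an orthonormal basis of the lattice of surface classes in $\GG(1,3)$, and $33$ is not a sum of two squares.
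\end{proof}

\begin{prop}\label{vanishing}
If $E$ defines a triple Veronese embedding of $\PP^2$ in some $\GG(1,N)$, then $H^1(E(-1))=0$.
\end{prop}

\begin{proof}
Let $\Sigma\subset H^0(\cO(3))$ be the span of the cubics $\sigma\wedge\sigma'$, with $\sigma,\sigma'\in H^0(E)$. It contains the Pl\"ucker coordinates of the given embedding, so it is very ample. If four sections spanned $H^0(E)$, they would therefore embed $\PP^2$ in $\GG(1,3)$. By Lemma \ref{klein}, $h^0(E)\ge5$.

By Facts \ref{facts}(d), two general sections $s,s'$ give an exact sequence
\[
0\to\cO^2\to E\to L\to0,
\]
where $L$ is a line bundle on a smooth cubic $C$. Hence $H^i(E(-1))\simeq H^i(L(-1))$ for all $i$. Moreover $h^0(L)\ge3$ and $C$ has genus one, so $\deg L\ge3$, that is, $\deg L(-1)\ge0$.

Suppose that $H^1(L(-1))\ne0$. Then $L(-1)\simeq\cO_C$ by Serre duality. Lift the section $1$ to $t\in H^0(E(-1))$. The space $H^0(E)$ is spanned by $s$, $s'$ and the sections $\ell t$, with $\ell$ a linear form. Consequently $\Sigma$ is spanned by $s\wedge s'$ and by multiples of the quadratic forms $q=s\wedge t$ and $q'=s'\wedge t$. The morphism defined by $\Sigma$ thus maps the scheme $\{q=q'=0\}$ to a reduced point. But this scheme contains a curve or has length $4$, which contradicts the very ampleness of $\Sigma$.
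\end{proof}

The theorem of Fania and Mezzetti follows.

\begin{thm}[{\cite[Theorem 4.10]{FM}}]\label{main}
If a rank two vector bundle $E$ defines a triple Veronese embedding of $\PP^2$ in $\GG(1,7)$, then $E\simeq\cK^*$, where $\cK$ is the kernel bundle of a three-dimensional vector space of $8\times8$ skew--symmetric matrices of constant rank $6$.
\end{thm}

\begin{proof}
The bundle $E$ is globally generated, and $H^1(E(-1))=0$ by Proposition \ref{vanishing}. Apply Theorem \ref{criterion} with $e=2$ and $r=3$.
\end{proof}

\begin{rem}
Global generation alone would not suffice. The cokernel $E$ of a general map $\cO(-2)\to\cO^2\oplus\cO(1)$ is a globally generated rank two bundle with $c_1(E)=3$, but $h^1(E(-1))=h^2(\cO(-3))=1$. This is the case $L\simeq\cO_C(1)$ of Proposition \ref{vanishing}. It is the family which is removed from Huh's list in \cite[Lemma 4.2]{FM}, following a remark of Sierra; the two conics already appear in \cite{Huh}.
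\end{rem}

\subsection{Examples}
Let $a,b,c$ be coordinates on $\PP^2$.

\begin{exm}[Steiner bundles]
If $E$ satisfies (1) and $H^0(E(-1))=0$, there are no points to choose. Then $\cF=E$ and $D=0$, and for $e=2$, $r=3$ the matrix \eqref{matrix} has the form found in \cite[Example 2]{FM}.
\end{exm}

\begin{exm}[The tangent bundle]
For $E=T_{\PP^2}$ the space $H^0(E(-1))$ has basis $\partial_a,\partial_b,\partial_c$, and $a\partial_a+b\partial_b+c\partial_c=0$. Take the three coordinate points, with $H_1,H_2,H_3$ spanned by $\partial_c,\partial_a,\partial_b$ respectively. We can take $(s_1,s_2,s_3)=(\partial_b,\partial_c,\partial_a)$, and $W$ has basis
\[
(w_1,\dots,w_5)=(a\partial_a,\ b\partial_b,\ b\partial_a,\ c\partial_b,\ a\partial_c).
\]
The columns of $B$ are the relations $bw_1-aw_3$, $cw_2-bw_4$ and $a(w_1+w_2)+cw_5$, while $\delta=w_2\wedge w_4-(w_1+w_2)\wedge w_5+w_1\wedge w_3$. With $z=a+b+c$ we obtain the following matrix, of constant rank $6$ and with cokernel $T_{\PP^2}$:
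\[
\left(\begin{array}{ccccc|ccc}
0&0&z&0&-z&b&0&a\\
0&0&0&z&-z&0&c&a\\
-z&0&0&0&0&-a&0&0\\
0&-z&0&0&0&0&-b&0\\
z&z&0&0&0&0&0&c\\ \hline
-b&0&a&0&0&0&0&0\\
0&-c&0&b&0&0&0&0\\
-a&-a&0&0&-c&0&0&0
\end{array}\right).
\]
\end{exm}

\end{document}
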